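\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\omom}{\omega^\omega}
\newcommand{\tq}{\ge_T}
\newcommand{\te}{=_T}
\newcommand{\ctm}{\mathfrak{c}}
\newcommand{\qz}{\mathfrak{q}_0}
\newcommand{\rest}{{\restriction}}
\newcommand{\Sot}{\mathbf{\Sigma}^1_2}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\pcf}{pcf}

\title{Tukey Order, Souslin Sets and Total Imperfects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\K(M)$ be the directed set of compact subsets of a separable metrizable space $M$. Gartside and Mamatelashvili gave Tukey bounds for $\K(B)$ when $B$ is totally imperfect. We show that their upper bound is exact: for $\omega_1\le\kappa\le\ctm$, a $\K(M)$ is Tukey below $([\kappa]^{<\omega})^\omega$ if and only if it is $\kappa$-Souslin, if and only if it is below $\K(B)$ for some totally imperfect $B$ of size $\kappa$. New bounds are given which have the same cofinality and spectrum, whatever the size of $B$. For uncountable $B$ of size less than $\qz$ (under Martin's Axiom, less than $\ctm$) the $\K(B)$'s are classified: their Tukey types are well ordered, essentially by cardinality, and we identify every $\K(M)$ above or below each of them.
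\end{abstract}

\maketitle

\section{Introduction}

For directed sets $P$ and $Q$ we write $P\tq Q$, and call $Q$ a \emph{Tukey quotient} of $P$, when there is a function from $P$ to $Q$ under which the image of every cofinal set is cofinal. If also $Q\tq P$ then the two have the same \emph{Tukey type}, $P\te Q$. The type of $P$ determines its cofinality, $\cof(P)$, and its \emph{spectrum}, $\spec(P)$, which is the set of infinite regular cardinals that are not calibres of $P$. This paper is about the Tukey type of $\K(M)$, the compact subsets of a separable metrizable space $M$ ordered by inclusion.

By Christensen's theorem \cite{Chris}, $\omom\tq\K(M)$ exactly when $M$ is Polish. Fremlin \cite{Frem} showed that all the remaining co-analytic spaces have one type, that of $\K(\Q)$. Beyond the definable spaces there are $2^\ctm$ types \cite{GM1}, and these can be found among the \emph{totally imperfect} spaces, those in which every compact set is countable. Gartside and Mamatelashvili \cite[Theorem~15]{GM2} proved that if $B$ is totally imperfect and not scattered, and $\kappa=\max(\omega_1,|B|)$, then
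\begin{equation}\label{old}
\lambda\times\omom\ \le_T\ \K(B)\ \le_T\ ([\kappa]^{<\omega})^\omega \qquad\text{for all }\lambda\le\kappa .
\end{equation}
From this they computed the cofinality and spectrum of $\K(B)$ for $\kappa<\aleph_\omega$. They also showed \cite[Theorem~40]{GM2} that $\K(M)\tq\K(\Q)$ if and only if $\K(M)$ is not hereditarily Baire, that is, contains a closed copy of $\Q$. The upper bound in (\ref{old}) is never attained, since $\K(B)$ has calibre $(\omega_1,\omega)$, and (\ref{old}) does not say when two $\K(B)$'s have the same type. More recently Feng and Gartside \cite{FG}, and Gartside and Gilton \cite{GG}, have studied the families of sequences or compact sets which generate the topology of a space. From their work we take the notion of a \emph{locally small} space, in which every point has a neighborhood of smaller cardinality than the whole. For an uncountable space this can only happen when the cardinality has countable cofinality.

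The first part of the paper (Section~\ref{Bounds}) sharpens both sides of (\ref{old}) in ZFC. We prove that $\K(M)\le_T([\kappa]^{<\omega})^\omega$ if and only if $\K(M)$ is $\kappa$-Souslin, if and only if $\K(M)\le_T\K(B)$ for some totally imperfect $B$ of size $\kappa$ (Theorem~\ref{exact}). So, among the $\K(M)$'s, the upper bound in (\ref{old}) is an \emph{exact} upper bound of the $\K(B)$'s. Bounds for every non-Polish $M$ follow (Corollary~\ref{allM}). We raise the lower bound to $\K(\Q)\times[\kappa]^{\le\omega}$, and adjust both bounds when $B$ is locally small (Theorem~\ref{bounds}). The new bounds have the same cofinality and the same spectrum for every $\kappa$ (Theorem~\ref{invs}). They also have the same calibres $(\mu,\lambda)$, for $\lambda$ of uncountable cofinality, provided $\cof([\kappa]^{\le\omega})=\kappa$. An example using a large cardinal shows that this proviso cannot simply be dropped.

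In the second part (Section~\ref{Struct}) we replace bounds by a classification. Let $\qz$ be the least size of a set of reals which is not a $Q$-set; Martin's Axiom implies $\qz=\ctm$. Suppose $\omega_1\le|B|<\qz$ and $B$ is not locally small. Then for every $M$ (Theorems~\ref{below} and~\ref{above}):
\begin{align*}
\K(M)\le_T\K(B)&\iff \K(M)\text{ is $|B|$-Souslin},\\
\K(M)\tq\K(B)&\iff \K(M)\text{ has a closed subspace of size $|B|$}\\
&\hspace{3.2em}\text{which is not locally small.}
\end{align*}
These are the uncountable counterparts of Christensen's theorem and of the theorem on closed copies of $\Q$. There are versions for locally small $B$ too. It follows that the types of these $\K(B)$'s form a well ordered chain, with one type for each cardinal of uncountable cofinality and two for each of countable cofinality. In contrast there are $2^\kappa$ types of size $\kappa$ whenever $2^\kappa>\ctm$, so under Martin's Axiom the classification holds at exactly the cardinals below $\ctm$. Lastly we show that, without total imperfection, the spectrum can be prescribed almost at will under $\mathfrak p=\ctm$ (Theorem~\ref{realize}).

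Some things are left open. We do not know which $\kappa\ge\qz$ with $2^\kappa=\ctm$ admit such a classification. And while Theorem~\ref{invs} reduces $\spec(\K(B))$ to $\spec(\omom)$ and a problem of PCF theory, we solve that problem only for $\kappa<\aleph_{\omega_1}$.

\section{Tukey Preliminaries}

All spaces are separable and metrizable, and come with a fixed compatible metric. We give $\K(X)$ the Vietoris topology. The union of a compact subset of $\K(X)$ is compact in $X$. For an infinite ordinal $\alpha$ put
\[ \Pi_\alpha=([\alpha]^{<\omega})^\omega \qquad\text{and}\qquad \Gamma_\alpha=[\alpha]^{\le\omega}. \]
Note that $\Pi_\omega\te\omom$ and $\Gamma_{\omega_1}\te\omega_1$.

If $Q'$ is a subset of a directed set $Q$, then $P\tq(Q',Q)$ means that there is a \emph{Tukey map} $\psi:Q'\to P$, one under which the preimage of each bounded set is bounded in $Q$. For $Q'=Q$ this is equivalent to $P\tq Q$. It holds if there is an order preserving $\phi:P\to Q$ such that each member of $Q'$ is below a member of $\phi(P)$. Conversely, if $P\tq\K(M)$ then there is an order preserving map from $P$ to $\K(M)$ with cofinal image. If $P\tq Q_1$ and $P\tq Q_2$ then $P\tq Q_1\times Q_2$.

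In the next lemma, part (2) is from \cite{Frem} and the rest from \cite{GM2} (for (3) see Theorem~15 and Proposition~41 there).

\begin{lemma}\label{known}
(1) If $A$ is closed in $X$ then $\K(X)\tq\K(A)$. We have $\K(\prod_nX_n)\te\prod_n\K(X_n)$ and $\K(\K(X))\te\K(X)$. If $X$ is not locally compact then $\K(X)\tq\omom$.

(2) If $C$ is co-analytic then $\K(\Q)\tq\K(C)$. If $\K(\Q)\tq\K(M)$ then $M$ is $\Sot$. The cofinality of $\K(\Q)$ is $\mathfrak d$.

(3) If $B$ is totally imperfect and not scattered then
$\omega_1\times\omom\le_T\K(\Q)\le_T\K(B)\le_T\Pi_{\max(\omega_1,|B|)}$.
\end{lemma}

\begin{lemma}\label{combine}
If $Q=\bigcup_nQ_n$, $P\tq\omega$, and $P\tq(Q_n,Q)$ for every $n$, then $P\tq Q$.
\end{lemma}
\begin{proof}
Take Tukey maps $\psi_n:Q_n\to P$, and send $q$ to $(n,\psi_n(q))$, where $n$ is least with $q\in Q_n$. The preimage of a bounded subset of $\omega\times P$ is a finite union of bounded sets.
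\end{proof}

A sequence of sets \emph{converges} to $x$ if each neighborhood of $x$ contains all but finitely many of them.

\begin{lemma}\label{fan}
If closed subsets $B_n$ of $B$ converge to a point $x$ of $B$, then $\K(B)\tq\K(\prod_nB_n)$.
\end{lemma}
\begin{proof}
The map $K\mapsto(K\cap B_n)_n$ is order preserving. It is cofinal in $\prod_n\K(B_n)$, because $\{x\}\cup\bigcup_nK_n$ is compact whenever each $K_n$ is a compact subset of $B_n$.
\end{proof}

For $\mu$ regular, $P$ has \emph{calibre $(\mu,\lambda)$} if for every family $(p_\xi)_{\xi<\mu}$ in $P$ there is a set $S$ of $\lambda$ indices with $\{p_\xi:\xi\in S\}$ bounded. \emph{Calibre $\mu$} means calibre $(\mu,\mu)$. Calibres pass to Tukey quotients, and $\spec(P\times Q)=\spec(P)\cup\spec(Q)$. We write $[\lambda,\mu]^r$ for the set of regular cardinals from $\lambda$ to $\mu$.

Following Fremlin \cite{Frem2}, write $Q\le_\omega P$ if there is a map from $Q$ to $P$ under which the preimage of each bounded set is a countable union of bounded sets. This relation is transitive, respects finite products, and is implied by $Q\le_TP$. We write $P=_\omega Q$ if it holds in both directions. Clearly if $Q\le_\omega P$, $P$ has calibre $(\mu,\lambda)$ and $\lambda$ has uncountable cofinality, then $Q$ has calibre $(\mu,\lambda)$.

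A subset of a Polish space is \emph{$\kappa$-Souslin} if it has the form $\bigcup_{f\in\kappa^\omega}\bigcap_nC_{f\rest n}$ with each $C_s$ closed. This does not depend on the ambient Polish space. We regard $\K(M)$ as a subset of $\K(Y)$, where $Y$ is a metrizable compactification of $M$. \emph{Mansfield's theorem} \cite[2C.2]{Mos} says that a $\kappa$-Souslin set with more than $\kappa$ points contains a Cantor set.

Call $x$ a \emph{$\lambda$-point} of $B$ if all its neighborhoods have size at least $\lambda$. For uncountable $B$ let $\ell(B)$ be the least cardinal $\lambda$ such that $B$ has no $\lambda$-point. As $B$ is Lindel\"of, there are just two cases.
\begin{itemize}
\item $\ell(B)=|B|^+$. Then put $\lambda_n=|B|$ for all $n$.
\item $\ell(B)=|B|$, which says that $B$ is \emph{locally small}. Then $|B|$ has countable cofinality, and we choose uncountable cardinals $\lambda_n$ strictly increasing to $|B|$.
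\end{itemize}
We call $(\lambda_n)_n$ a \emph{ladder} for $B$. In either case $B$ has a $\lambda_n$-point for every $n$. Set
\[ \Pi(B)=\bigcup_n\Pi_{\lambda_n}\qquad\text{and}\qquad\Gamma(B)=\bigcup_n\Gamma_{\lambda_n}. \]
For countable $B$ set $\Pi(B)=\Pi_{\omega_1}$ and $\Gamma(B)=\Gamma_{\omega_1}$. Intersecting with $\lambda_n$ shows that $\Pi(B)\tq\Pi_{\lambda_n}$ and $\Gamma(B)\tq\Gamma_{\lambda_n}$.

\section{Bounds, Cofinality and Calibres}\label{Bounds}

\subsection{The Upper Bound is Exact}

We start by adapting the classical argument that an $\omom$-ordered compact cover makes a space analytic (see \cite{Cas}).

\begin{lemma}\label{souslin}
Let $\kappa$ be an infinite cardinal and $\phi:\Pi_\kappa\to\K(M)$ be order preserving. Then $\cL=\{L\in\K(M):L\subseteq\phi(F)\text{ for some }F\}$ is $\kappa$-Souslin. If $M$ is totally imperfect then $|\bigcup\cL|\le\kappa$.
\end{lemma}
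\begin{proof}
For a finite sequence $s$ of members of $[\kappa]^{<\omega}$, let $C_s$ be the closure in $\K(Y)$ of the set of compact $L$ such that $L\subseteq\phi(F)$ for some $F$ extending $s$. Clearly $\cL\subseteq\bigcup_F\bigcap_nC_{F\rest n}$.

Conversely let $L\in\bigcap_nC_{F\rest n}$. Choose $F^n$ extending $F\rest n$ and compact $L_n\subseteq\phi(F^n)$ so that $L_n\to L$. For each $k$ the set $G(k)=\bigcup_nF^n(k)$ is finite, so $G\in\Pi_\kappa$. Every $L_n$ lies in the compact set $\phi(G)$, and hence so does $L$.

Intersecting each $C_s$ with the closed set of singletons, we see that $\bigcup\cL$ is $\kappa$-Souslin. Mansfield's theorem gives the second claim.
\end{proof}

The next two lemmas go in the opposite direction, turning a definition of a family of compact sets into a Tukey quotient.

\begin{lemma}\label{transfer}
Let $X$ be a subspace of a Polish space $Z$, and let $R\subseteq Z\times\K(Y)$ be $\Sot$. Suppose that $\cL=\{L:(x,L)\in R\text{ for some }x\in X\}$ is contained in $\K(M)$. Then $\K(X)\times\K(\Q)\tq(\cL,\K(M))$.
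\end{lemma}
\begin{proof}
Write $R$ as the projection of a co-analytic $C\subseteq Z\times\K(Y)\times\omom$. The set $D$ of all points $(x,(x,L,w))$ in $X\times C$ is closed in $X\times C$, so $\K(X)\times\K(\Q)\tq\K(D)$ by Lemma~\ref{known}. Projection to the coordinate $L$ is a continuous map $\pi$ of $D$ onto $\cL$. Then $H\mapsto\bigcup\pi(H)$ is an order preserving map from $\K(D)$ to $\K(M)$, and every member of $\cL$ is the image of a singleton.
\end{proof}

\begin{lemma}\label{code}
Let $\omega\le\kappa\le\ctm$, and let $\cL\subseteq\K(M)$ be $\kappa$-Souslin. There are non-empty spaces $E_n$, of size at most $\kappa$, with the following property. If $B$ is totally imperfect and not scattered, closed subsets $B_n$ of $B$ converge to a point of $B$, and there are Borel surjections $g_n:B_n\to E_n$, then $\K(B)\tq(\cL,\K(M))$.
\end{lemma}
\begin{proof}
Write $\cL=\bigcup_{f\in\kappa^\omega}\bigcap_nC_{f\rest n}$, where $C_s\in\K(\K(Y))$. Fix an injection $\iota:\kappa^{<\omega}\to2^\omega$. Let $Z_n$ be the compact space $(2^\omega)^{n+1}\times\K(\K(Y))$, and let $E_n$ consist of the points
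\[ e_s=(\iota(s\rest0),\ldots,\iota(s\rest n),C_s),\qquad s\in\kappa^n . \]
Let $A$ be the set of all $((z_n)_n,L)$ in $\prod_nZ_n\times\K(Y)$ such that, writing $z_n=(r^n_0,\ldots,r^n_n,C^n)$, we have $r^n_i=r^i_i$ for all $i\le n$, and $L\in C^n$ for all $n$. Then $A$ is closed. If $z_n=e_{s_n}$ for each $n$, the first condition says that the $s_n$ are the initial segments of a single member of $\kappa^\omega$. Hence
\[ \cL=\{L:(z,L)\in A\text{ for some }z\in\textstyle\prod_nE_n\}. \]

Now take $B$, $B_n$ and $g_n$ as in the statement, and let $\widetilde B$ be a completion of $B$. Extend each $g_n$ to a Borel map $\tilde g_n:\widetilde B\to Z_n$ \cite[12.2]{Kec}. The set $R$ of all $((b_n)_n,L)$ with $((\tilde g_n(b_n))_n,L)\in A$ is Borel in $\widetilde B^\omega\times\K(Y)$. Lemma~\ref{transfer}, with $X=\prod_nB_n$, gives $\K(X)\times\K(\Q)\tq(\cL,\K(M))$. Finally $\K(B)\tq\K(X)$ by Lemma~\ref{fan}, and $\K(B)\tq\K(\Q)$ by Lemma~\ref{known}.
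\end{proof}

\begin{theorem}\label{exact}
Let $\omega_1\le\kappa\le\ctm$. For every separable metrizable $M$ the following are equivalent:

(1) $\K(M)\le_T([\kappa]^{<\omega})^\omega$,

(2) $\K(M)$ is $\kappa$-Souslin, and

(3) $\K(M)\le_T\K(B)$ for some totally imperfect $B$ of cardinality $\kappa$.
\end{theorem}
\begin{proof}
Lemma~\ref{souslin} shows that (1) implies (2), and Lemma~\ref{known}(3) that (3) implies (1). Assume (2), and take the spaces $E_n$ given by Lemma~\ref{code} for $\cL=\K(M)$. Let $T$ be a subset of a Bernstein set with $|T|=\kappa$. Let $B_n\subseteq T\times E_n$ be the graph of any function from $T$ onto $E_n$. Then $B_n$ is totally imperfect, since it projects injectively to $T$, and it projects continuously onto $E_n$. Form $B$ by adding to $\bigoplus_nB_n$ one point, whose basic neighborhoods are the complements of finite unions of $B_n$'s. Then $B$ is totally imperfect, has size $\kappa$, and $\K(B)\tq\K(M)$ by Lemma~\ref{code}.
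\end{proof}

For $\kappa=\ctm$ conditions (1) and (2) always hold, and we recover \cite[Proposition~42]{GM2}, whose proof suggested the use of graphs above. The theorem also yields bounds for spaces that need not be totally imperfect.

\begin{cor}\label{allM}
Suppose $M$ is not Polish, and let $\kappa$ be the least uncountable cardinal such that $\K(M)$ is $\kappa$-Souslin. Then
\[ \cof(\kappa)\times\omom\le_T\K(M)\le_T\Pi_\kappa , \]
and $\K(M)\not\le_T\Pi_\lambda$ for infinite $\lambda<\kappa$. If $M$ is totally imperfect and not scattered then $\kappa=\max(\omega_1,|M|)$.
\end{cor}
\begin{proof}
Every subset of a Polish space is $\ctm$-Souslin, so $\kappa\le\ctm$. The upper bound and its minimality follow from Theorem~\ref{exact} and Christensen's theorem. The last claim follows from Lemmas~\ref{known}(3) and~\ref{souslin}.

As $M$ is not locally compact, $\K(M)\tq\omom\tq\omega$. So for the lower bound we may assume that $\cof(\kappa)>\omega$, and then $\Pi_\kappa=\bigcup_{\omega\le\alpha<\kappa}\Pi_\alpha$. Let $\phi:\Pi_\kappa\to\K(M)$ be order preserving and cofinal. By minimality, for $\omega\le\alpha<\kappa$ there is a compact $L_\alpha$ contained in no member of $\phi(\Pi_\alpha)$. Any compact set lies in a member of some $\phi(\Pi_\beta)$, and then it contains no $L_\alpha$ with $\alpha\ge\beta$. Thus $\alpha\mapsto L_\alpha$ is a Tukey map.
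\end{proof}

\subsection{Cofinality and Spectra}

\begin{theorem}\label{bounds}
If $B$ is totally imperfect and not scattered then
\[ \K(\Q)\times\Gamma(B)\ \le_T\ \K(B)\ \le_T\ \Pi(B). \]
\end{theorem}
\begin{proof}
For countable $B$ this is Lemma~\ref{known}(3). Let $B$ be uncountable, with ladder $(\lambda_n)_n$.

Suppose $x$ is a $\lambda$-point of $B$, and for each $k$ choose an injection $h_k$ of $\lambda$ into the $2^{-k}$-ball around $x$. Compact subsets of $B$ are countable, so $K\mapsto\bigcup_kh_k^{-1}(K)$ is an order preserving map from $\K(B)$ to $\Gamma_\lambda$. It is cofinal, since the image of the compact set $\{x\}\cup\{h_k(\alpha_k):k\in\omega\}$ contains every $\alpha_k$. Hence $\K(B)\tq\Gamma_{\lambda_n}$ for all $n$, and the lower bound follows from Lemmas~\ref{known}(3) and~\ref{combine}.

The upper bound is new only when $B$ is locally small. Then $B$ is the union of an increasing sequence of uncountable open sets $U_k$ with $|\overline{U_k}|<|B|$. So $\K(B)=\bigcup_k\K(\overline{U_k})$, and for each $k$ there is an $n$ with $\K(\overline{U_k})\le_T\Pi_{\lambda_n}\le_T\Pi(B)$. Apply Lemma~\ref{combine}.
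\end{proof}

Unlike the bounds in (\ref{old}), these leave no gap in either cofinality or spectrum. The cofinality of $\Pi_\kappa$ is known (see \cite{EFHST}), and the first formula below is a companion to those in \cite{GG}, where $\mathfrak b$ appears in place of $\mathfrak d$.

\begin{theorem}\label{invs}
If $B$ is totally imperfect and not scattered then
\[ \cof(\K(B))=\max(\mathfrak d,\cof(\Gamma(B)))\quad\text{and}\quad\spec(\K(B))=\spec(\omom)\cup\spec(\Gamma(B)). \]
\end{theorem}
\begin{proof}
Since $\omom\times\Gamma(B)\le_T\K(B)\le_T\Pi(B)$, it is enough to bound the invariants of $\Pi(B)$ from above. For $C$ in $\Gamma(B)$, the set $\Pi_C=([C]^{<\omega})^\omega$ is contained in $\Pi(B)$, and $\Pi_C\le_T\omom$. Each $F$ in $\Pi(B)$ has $\bigcup_kF(k)\in\Gamma(B)$. So, as $C$ runs through a cofinal subset of $\Gamma(B)$, the sets $\Pi_C$ cover $\Pi(B)$. This bounds the cofinality.

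Let $\mu$ be a regular calibre of both $\Gamma(B)$ and $\omom$. Given $\mu$ members of $\Pi(B)$, the first assumption puts $\mu$ of them in a single $\Pi_C$, and by the second $\mu$ of those are bounded.
\end{proof}

\begin{cor}
If, in addition, $|B|<\aleph_{\omega_1}$, then
$\spec(\K(B))=\spec(\omom)\cup[\omega_1,\cof(\Gamma(B))]^r$.
\end{cor}
\begin{proof}
Let $\omega_1\le\lambda<\aleph_{\omega_1}$ be a cardinal. Then $S=[\omega_1,\lambda]^r$ is countable, and by Shelah's theorems $\pcf(S)=[\omega_1,\cof(\Gamma_\lambda)]^r$. (For singular $\lambda$ see \cite[Theorems~3.9 and~5.11]{AM}. The general case follows because $\cof(\Gamma_{\lambda^+})=\max(\lambda^+,\cof(\Gamma_\lambda))$.) The map $C\mapsto(\sup(C\cap\mu))_{\mu\in S}$ shows that $\Gamma_\lambda\tq\prod S$, and $\pcf(S)\subseteq\spec(\prod S)$ by \cite[Lemma~31]{GM2}. As $\Gamma_\lambda$ is countably directed, and every regular cardinal above its cofinality is a calibre, $\spec(\Gamma_\lambda)=[\omega_1,\cof(\Gamma_\lambda)]^r$.

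This deals with all but locally small $B$. For those, an uncountable regular cardinal is a calibre of $\Gamma(B)$ exactly when it is a calibre of every $\Gamma_{\lambda_n}$. And $\cof(\Gamma(B))=\sup_n\cof(\Gamma_{\lambda_n})$, where the supremum is either attained or singular.
\end{proof}

\subsection{General Calibres}

It is natural to ask if the bounds in Theorem~\ref{bounds} agree on all calibres $(\mu,\lambda)$ with $\lambda$ of uncountable cofinality. They do when $\cof(\Gamma_\kappa)=\kappa$, which includes $\kappa<\aleph_\omega$ and $\kappa=\ctm$.

\begin{prop}
Let $B$ be totally imperfect and not scattered, let $\kappa=\max(\omega_1,|B|)$, and suppose $\cof(\Gamma_\kappa)=\kappa$. Then
\[ \K(\Q)\times\Gamma(B)=_\omega\K(B)=_\omega\Pi(B)=_\omega[\kappa]^{<\omega}\times\omom . \]
Hence, for $\mu$ regular and $\lambda\le\mu$ of uncountable cofinality, $\K(B)$ has calibre $(\mu,\lambda)$ if and only if $\mu>\kappa$ and $\omom$ has calibre $(\mu,\lambda)$.
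\end{prop}
\begin{proof}
The hypothesis forces $\cof(\kappa)>\omega$, so $\Pi(B)=\Pi_\kappa$ and $\Gamma(B)=\Gamma_\kappa$. Let $\{C_\alpha:\alpha<\kappa\}$ be cofinal in $\Gamma_\kappa$, and take Tukey maps $\psi_\alpha:\Pi_{C_\alpha}\to\omom$. Sending $F$ to $(\{\alpha\},\psi_\alpha(F))$, for some $\alpha$ with $F\in\Pi_{C_\alpha}$, shows that $\Pi_\kappa\le_T[\kappa]^{<\omega}\times\omom$. The inclusion map shows that $[\kappa]^{<\omega}\le_\omega\Gamma_\kappa$. With Theorem~\ref{bounds} this closes the circle. The last claim is immediate for $[\kappa]^{<\omega}\times\omom$.
\end{proof}

In general the answer is no. Collapsing the lower cardinal in an instance of Chang's Conjecture, as we do next, goes back to \cite{LMS}.

\begin{exam}
If a supercompact cardinal is consistent, then it is consistent that there is a totally imperfect $B$, of size $\kappa$ and not locally small, such that $\K(\Q)\times\Gamma(B)$ has calibre $(\kappa^+,\omega_1)$ but $\K(B)$ does not.
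\end{exam}
\begin{proof}
By \cite[Section~3]{EH} we may start from a model $V$ of GCH with uncountable cardinals $\nu<\kappa$, both of countable cofinality, such that $(\kappa^+,\kappa)\twoheadrightarrow(\nu^+,\nu)$. That is, every structure on $\kappa^+$ in a countable language has a substructure $S$ with $|S|=\nu^+$ and $|S\cap\kappa|=\nu$. Let $V_1$ be the extension of $V$ by $\mathrm{Col}(\omega,\nu)$. Let $V_2$ be the extension of $V_1$ by the measure algebra adding independent random reals $r_{n,\alpha}\in2^\omega$, for $n<\omega$ and $\alpha<\kappa$. In $V_2$ we have $\mathfrak d=\omega_1=(\nu^+)^V$ and $\kappa<\ctm$. Let $B$ consist of all $(n,r_{n,\alpha})$ and the point $\infty$, in the one-point compactification of $\omega\times2^\omega$. It is totally imperfect because $|B|=\kappa<\ctm$, and $\infty$ is a $\kappa$-point.

As $\K(\Q)$ has cofinality $\omega_1$, it has calibre $\kappa^+$. So for the first claim it suffices to show that $\Gamma_\kappa$ has calibre $(\kappa^+,\omega_1)$. Take $(a_\xi)_{\xi<\kappa^+}$ in $\Gamma_\kappa$. The forcing is $\nu^+$-cc, so there is in $V$ a sequence of sets $b_\xi\in[\kappa]^{\le\nu}$ with $a_\xi\subseteq b_\xi$. Work in $V$, and let $\kappa_n$ increase to $\kappa$. By GCH there are functions $g_n:\kappa^+\to\kappa$ such that $g_n(\xi)$ determines $b_\xi\cap\kappa_n$. Take $S$ as above, closed under every $g_n$. There are at most $\nu$ distinct sets $b_\xi\cap\kappa_n$ with $\xi\in S$, so $|\bigcup_{\xi\in S}b_\xi|\le\nu$. In $V_2$ this union is countable and $S$ is not.

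For the second claim let $\cF=(\kappa^\omega)^V$, a set of size $\kappa^+$. For $f$ in $\cF$ let $K_f=\{\infty\}\cup\{(n,r_{n,f(n)}):n<\omega\}$. Suppose a compact subset of $B$, with name $\dot K$, contains uncountably many $K_f$. Work in $V_1$, and write $m$ for the measure. For some $\varepsilon>0$, uncountably many $f$ in $\cF$ have $K_f\subseteq\dot K$ with probability greater than $\varepsilon$. All these $f$ belong to $\prod_nA_n$, where $A_n$ is the set of $\alpha$ for which $(n,r_{n,\alpha})\in\dot K$ has probability greater than $\varepsilon$.

Each $A_n$ is finite. Indeed, the $n$th section of $\dot K$ is forced to be compact and countable. So there are disjoint events $E_1,\ldots,E_k$, of total measure greater than $1-\varepsilon/3$, and clopen sets $W_j$ of measure less than $\varepsilon/3$, such that $E_j$ forces the section to lie in $W_j$. Approximating $E_j$ by an event that depends on finitely many coordinates, we see that
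\[ m(E_j\wedge[r_{n,\alpha}\in W_j])\le m(E_j)\,\varepsilon/3+\varepsilon/(3k) \]
for all but finitely many $\alpha$. Summing over $j$ shows that these $\alpha$ are not in $A_n$.

Since $\mathrm{Col}(\omega,\nu)$ has size $\nu$, there are a set $\cF'\subseteq\cF$ in $V$, of size $\nu^+$, and one condition forcing that every $A_n$ is finite and $\cF'\subseteq\prod_nA_n$. Extending the condition to decide $A_n$ shows that $\{f(n):f\in\cF'\}$ is finite, for each $n$. So in $V$ we have $|\cF'|\le2^{\aleph_0}<\nu$, a contradiction.
\end{proof}

We do not know whether $\K(B)=_\omega\Pi(B)$ always holds.

\section{Tukey Structure of $\K(B)$'s}\label{Struct}

\subsection{Below $\K(B)$}

In ZFC, the Tukey type of $\K(B)$ determines $\ell(B)$, and so the size of an uncountable totally imperfect $B$.

\begin{prop}\label{necessary}
If $B$ and $B'$ are uncountable and totally imperfect, and $\K(B)\le_T\K(B')$, then $\ell(B)\le\ell(B')$.
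\end{prop}
\begin{proof}
Let $(\lambda_n)_n$ be a ladder for $B'$. By Theorem~\ref{bounds} there is an order preserving cofinal $\phi:\Pi(B')\to\K(B)$. By Lemma~\ref{souslin} the set $S_n=\bigcup\phi(\Pi_{\lambda_n})$ has size at most $\lambda_n$, which is less than $\ell(B')$. If $B$ had an $\ell(B')$-point $x$, we could choose $x_n\in B\setminus S_n$ converging to $x$. Then no value of $\phi$ would contain the compact set $\{x\}\cup\{x_n:n\in\omega\}$.
\end{proof}

A space is a \emph{$Q$-set} if all its subsets are $F_\sigma$. An uncountable $Q$-set is totally imperfect and not scattered. Every space of size less than $\qz$ is a $Q$-set, and $\mathfrak p\le\qz\le\mathfrak b$ (see \cite{Ban}). For $Q$-sets, no $\K(M)$ can tell $\K(B)$ from its upper bound.

\begin{theorem}\label{below}
Let $B$ be an uncountable $Q$-set. For every $M$ we have $\K(M)\le_T\K(B)$ if and only if $\K(M)\le_T\Pi(B)$. If $B$ is not locally small, these hold if and only if $\K(M)$ is $|B|$-Souslin.
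\end{theorem}
\begin{proof}
One direction is Theorem~\ref{bounds}. For the other, let $\phi:\Pi(B)\to\K(M)$ be order preserving and cofinal, and let $(\lambda_n)_n$ be a ladder for $B$. Then $\K(M)=\bigcup_n\cL_n$, where $\cL_n$ consists of the compact subsets of members of $\phi(\Pi_{\lambda_n})$.

Fix $n$. By Lemma~\ref{souslin}, $\cL_n$ is $\lambda_n$-Souslin; let $(E_k)_k$ be the spaces given for it by Lemma~\ref{code}. Let $B_k$ be the closed $2^{-k}$-ball around a $\lambda_n$-point of $B$. Since $|B_k|\ge\lambda_n$ there is a function from $B_k$ onto $E_k$, and since $B$ is a $Q$-set this function is Borel. Hence $\K(B)\tq(\cL_n,\K(M))$. Now Lemma~\ref{combine} gives $\K(B)\tq\K(M)$. The last claim follows from Theorem~\ref{exact}.
\end{proof}

\begin{cor}\label{classify}
Let $B$ be uncountable and totally imperfect, and let $B'$ be an uncountable $Q$-set. Then $\K(B)\le_T\K(B')$ if and only if $\ell(B)\le\ell(B')$.

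Consequently the Tukey types of $\K(B)$, for $\omega_1\le|B|<\qz$, are well ordered. The spaces of size $\kappa$ have one type if $\cof(\kappa)>\omega$. They have two if $\cof(\kappa)=\omega$, the lower being that of the locally small spaces.
\end{cor}
\begin{proof}
Necessity is Proposition~\ref{necessary}. If $\ell(B)\le\ell(B')$ then each term of a ladder for $B$ is at most some term of a ladder for $B'$. So $\K(B)\le_T\Pi(B)\le_T\Pi(B')$, by Theorem~\ref{bounds} and Lemma~\ref{combine}, and Theorem~\ref{below} applies. When $\cof(\kappa)=\omega$ both kinds of space exist: take a countable sum of smaller spaces, with or without a point to which the summands converge.
\end{proof}

Some hypothesis is needed here, as a counting argument from \cite{GM1} shows.

\begin{prop}
If $\omega_1\le\kappa\le\ctm$ and $2^\kappa>\ctm$, then the $\K(B)$, for $B$ totally imperfect of size $\kappa$, have exactly $2^\kappa$ Tukey types, and no $\K(M)$ is above them all.
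\end{prop}
\begin{proof}
For each $M$, at most $\ctm$ subspaces $N$ of the Cantor set have $\K(N)\le_T\K(M)$ \cite{GM1}. A totally imperfect subset of the Cantor set of size $\kappa$ has $2^\kappa$ subsets of size $\kappa$. And up to homeomorphism there are only $\ctm^\kappa=2^\kappa$ spaces of size $\kappa$.
\end{proof}

\subsection{Above $\K(B)$}

The following lemma is due to Banakh \cite{Ban}; we include its short proof.

\begin{lemma}\label{pieces}
Let $|B|<\qz$, and let $g$ be any function from a subset $S$ of $B$ to a space $N$. Then $S$ is a countable union of closed subsets of $B$ on each of which $g$ is continuous.
\end{lemma}
\begin{proof}
As $B$ is a $Q$-set, for each $n$ we can write $S=\bigcup_kF_{n,k}$, where $F_{n,k}$ is closed in $B$ and $g(F_{n,k})$ has diameter at most $2^{-n}$. For $b$ in $S$ let $h_b(n)=\min\{k:b\in F_{n,k}\}$. Since $|S|<\mathfrak b$, there are $f_j\in\omom$, for $j<\omega$, such that each $h_b$ is everywhere below some $f_j$. So the closed sets $S_j=\bigcap_n\bigcup_{k\le f_j(n)}F_{n,k}$ have union $S$. Given $b\in S_j$ and $n$, every point of $S_j$ close enough to $b$ shares some $F_{n,k}$ with $b$. Hence $g$ is continuous on $S_j$.
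\end{proof}

\begin{lemma}\label{closed}
Let $|B|<\qz$, let $\phi:\K(M)\to\K(B)$ be order preserving, and let $\cO$ be closed in $\K(M)$. If $\mu$ is a cardinal of uncountable cofinality and $|\bigcup\phi(\cO)|\ge\mu$, then $\cO$ has a closed subspace of cardinality $\mu$.
\end{lemma}
\begin{proof}
Choose $\mu$ points $b$ in $\bigcup\phi(\cO)$, and for each a $K_b\in\cO$ with $b\in\phi(K_b)$. By Lemma~\ref{pieces} there is a closed subset $S$ of $B$, of size $\mu$, on which $b\mapsto K_b$ is defined and continuous. Let $A=\{K_b:b\in S\}$. Every $\phi(K)$ is countable, so $b\mapsto K_b$ is countable-to-one and $|A|=\mu$.

To see that $A$ is closed, suppose $b_n\in S$ and $K_{b_n}\to K$ in $\K(M)$. Then $K^*=K\cup\bigcup_nK_{b_n}$ is compact, and every $b_n$ lies in the compact set $\phi(K^*)$. So a subsequence of $(b_n)_n$ converges to a point $b$ of $B$. Then $b\in S$, and $K=K_b$ by continuity.
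\end{proof}

\begin{theorem}\label{above}
Let $\omega_1\le|B|<\qz$. For every $M$ the following are equivalent:

(1) $\K(M)\tq\K(B)$, and

(2) $\K(M)$ has a closed subspace $A$ with $|A|=|B|$, which is locally small only if $B$ is.
\end{theorem}
\begin{proof}
If (2) holds then $A$ is a $Q$-set and $\ell(A)\ge\ell(B)$. So $\K(M)\te\K(\K(M))\tq\K(A)\tq\K(B)$, by Lemma~\ref{known} and Corollary~\ref{classify}.

Assume (1), and let $\phi:\K(M)\to\K(B)$ be order preserving and cofinal. Put $\kappa=|B|$. Choose a non-decreasing sequence of cardinals $\mu_n$, each of uncountable cofinality, with supremum $\kappa$.

Suppose first that $B$ has a $\kappa$-point, $x$. We claim there is an $L$ in $\K(M)$ such that $|\bigcup\phi(\cO)|=\kappa$ for every neighborhood $\cO$ of $L$. If not, $\K(M)$ is covered by countably many sets $\cO_n$ with $|\bigcup\phi(\cO_n)|<\kappa$. Pick $x_n\notin\bigcup\phi(\cO_n)$ converging to $x$. Then no value of $\phi$ contains $\{x\}\cup\{x_n:n\in\omega\}$, a contradiction. Now Lemma~\ref{closed} gives a closed set $A_n$ of size $\mu_n$ inside the closed $2^{-n}$-ball around $L$. The set $A=\{L\}\cup\bigcup_nA_n$ is closed, has size $\kappa$, and has $L$ as a $\kappa$-point.

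Suppose instead that $B$ is locally small. Given $n$, cover $\K(M)$ by countably many closed sets of diameter at most $2^{-n}$. As $\bigcup\phi(\K(M))=B$, Lemma~\ref{closed} applies to one of them with $\mu=\mu_n$. So there is a closed set $A_n$ of size $\mu_n$ and diameter at most $2^{-n}$. Pick $L_n\in A_n$. If $(L_n)_n$ has no cluster point then $A=\bigcup_nA_n$ is closed. Otherwise a subsequence $(L_{n_i})_i$ converges to some $L$, and $A=\{L\}\cup\bigcup_iA_{n_i}$ is closed. In both cases $|A|=\kappa$.
\end{proof}

Baldwin and Beaudoin \cite{BB} proved, under Martin's Axiom, that for $\kappa<\ctm$ any two $\kappa$-dense subsets of the Cantor set are homeomorphic. (Under that axiom, and when $\cof(\kappa)>\omega$, this gives another way to see that the spaces of size $\kappa$ have a single type.) With their result, Theorem~\ref{above} takes exactly the form of the theorem for $\Q$.

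\begin{cor}[Martin's Axiom]
If $|B|<\ctm$ and $|B|$ has uncountable cofinality, then $\K(M)\tq\K(B)$ if and only if $\K(M)$ contains a closed copy of $B$.
\end{cor}
\begin{proof}
Let $\kappa=|B|$. By Theorem~\ref{above} it suffices to embed $B$ as a closed set in an arbitrary space $A$ of size $\kappa$. The set $A^*$ of $\kappa$-points of $A$ is closed, and $|A\setminus A^*|<\kappa$. So $A^*$ and $B\times A^*$ are zero dimensional, and all their non-empty open sets have size $\kappa$. Both therefore embed as $\kappa$-dense subsets of the Cantor set, and they are homeomorphic.
\end{proof}

\subsection{The Position of $\K(\Q)$}

All countable non-scattered spaces have the type of $\K(\Q)$, by Lemma~\ref{known}. Whether this lies strictly below the chain of Corollary~\ref{classify} depends on the size of $\omega_1$.

\begin{prop}
A totally imperfect $B$ has $\K(B)\le_T\K(\Q)$ if and only if it is $\Sot$.

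Hence if $|B|=\omega_1<\qz$, then $\K(B)\te\K(\Q)$ if and only if $\omega_1=\omega_1^{L[a]}$ for some real $a$. In that case, for every $M$, we have $\K(M)\le_T\K(\Q)$ if and only if $\K(M)\le_T\Pi_{\omega_1}$.
\end{prop}
\begin{proof}
Necessity is in Lemma~\ref{known}(2). Suppose $B$ is $\Sot$, and let $Y$ be a metrizable compactification of it. A non-empty $L\in\K(Y)$ belongs to $\K(B)$ if and only if there is a sequence $(b_n)_n$ in $B$ with $L=\{b_n:n\in\omega\}$. This equality is a co-analytic condition on $L$ and the sequence, so $\K(B)$ is $\Sot$. Apply Lemma~\ref{transfer}, with $X$ a single point.

By theorems of Solovay and Mansfield (see \cite[Chapter~25]{Jech}), there is a totally imperfect $\Sot$ set of size $\omega_1$ if and only if $\omega_1=\omega_1^{L[a]}$ for some real $a$. The remaining claims now follow from Corollary~\ref{classify}, Theorem~\ref{below} and Lemma~\ref{known}(3).
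\end{proof}

\subsection{Spectra of Other $\K(M)$'s}

For totally imperfect $M$ the spectrum of $\K(M)$ contains every regular cardinal up to $|M|$, while for general $M$ Corollary~\ref{allM} supplies only $\cof(\kappa)$. We finish by showing that arbitrary gaps really can occur. The following facts are standard.

\begin{lemma}[$\mathfrak p=\ctm$]\label{MA}
(1) The Cantor set is not a union of fewer than $\ctm$ nowhere dense sets. If a compact space is covered by fewer than $\ctm$ closed sets, then countably many of them cover it.

(2) Let $N$ be a non-empty subset of $2^\omega$ and $\cL$ a family of compact subsets of $2^\omega\setminus N$, both of size less than $\ctm$. Then there are compact $C_n\subseteq2^\omega\setminus N$, for $n<\omega$, such that each member of $\cL$ lies in some $C_n$.
\end{lemma}
\begin{proof}
The first claim in (1) holds, for any non-empty Polish space, because $\mathfrak p\le\mathrm{cov}(\mathcal M)$. For the second, delete every open set that is covered by countably many of the closed sets. What remains is compact, and each of the closed sets is nowhere dense in it, so it is empty.

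For (2), consider the following subsets of the countable family of clopen sets $W$: the sets $\{W:W\cap L=\emptyset\}$ for $L\in\cL$, and $\{W:x\in W\}$ for $x\in N$. Any finitely many of them have infinite intersection, so they have an infinite pseudo-intersection $\{W_k:k<\omega\}$. Put $C_n=2^\omega\setminus\bigcup_{k\ge n}W_k$.
\end{proof}

\begin{theorem}[$\mathfrak p=\ctm$]\label{realize}
For every countably directed $P$ with $\cof(P)\le\ctm$ there is a separable metrizable $M$ such that $P\times\omom\le_T\K(M)\le_\omega P\times\omom$. In particular $\spec(\K(M))=\spec(P)\cup\{\omega,\ctm\}$.
\end{theorem}
\begin{proof}
We may assume $|P|\le\ctm$. Let $(p_\alpha)_{\alpha<\ctm}$ list each member of $P$ cofinally often, and let $(L_\alpha)_{\alpha<\ctm}$ enumerate $\K(2^\omega)$. By recursion we choose points $x_\alpha$, and build a set $N\subseteq2^\omega$ and a family $\cC$ of compact sets, each carrying a label from $P$. We add countably many objects at each stage, and maintain two conditions: no member of $\cC$ meets $N$; and if $x_\beta$ lies in a member of $\cC$ with label $p$, then $p_\beta\le p$. Initially $\cC$ is empty and $N$ is countable and dense, so the members of $\cC$ will be nowhere dense. Stage $\alpha$ has three steps.

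(a) Using Lemma~\ref{MA}(1), pick $x_\alpha\notin N\cup\bigcup\cC$. Add $\{x_\alpha\}$ to $\cC$, with label $p_\alpha$.

(b) If $L_\alpha\not\subseteq\bigcup\cC$, add a point of $L_\alpha\setminus\bigcup\cC$ to $N$.

(c) Let $\cL_\alpha$ consist of those $L_\beta$, for $\beta\le\alpha$, which are covered by members of $\cC$ with labels $\le p_\alpha$. They all miss $N\cup\{x_\beta:\beta\le\alpha,\ p_\beta\not\le p_\alpha\}$. Apply Lemma~\ref{MA}(2) to this set and $\cL_\alpha$, and add the resulting $C_n$ to $\cC$, with label $p_\alpha$.

Each step preserves the two conditions. At the end let $M_0=\bigcup\cC$. If $L_\alpha\subseteq M_0$, then $L_\alpha$ was already covered by $\cC$ at step (b) of stage $\alpha$. By Lemma~\ref{MA}(1) it was covered by countably many members; let $p(L_\alpha)$ be an upper bound of their labels. If $x_\beta\in L_\alpha$ then $p_\beta\le p(L_\alpha)$. So sending each $p$ to some $\{x_\beta\}$ with $p_\beta=p$ is a Tukey map, and $P\le_T\K(M_0)$.

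Next consider the map $L_\beta\mapsto(p(L_\beta),\beta)$ from $\K(M_0)$ to $P\times\ctm$. Given $(p,\gamma)$, choose $\alpha\ge\gamma$ with $p_\alpha=p$. Every $L_\beta$ whose image is below $(p,\gamma)$ belongs to $\cL_\alpha$, and so lies in one of the countably many sets added in step (c) of stage $\alpha$. Thus $\K(M_0)\le_\omega P\times\ctm$.

Since $\mathfrak b=\mathfrak d=\ctm$, we have $\omom\tq\ctm$ and $\spec(\omom)=\{\omega,\ctm\}$. So $M=M_0\times\omom$ is as required.
\end{proof}

This answers, for a wide class of models, the question in \cite[Section~3.3]{GM2} of which cardinals can be calibres of a $\K(M)$.

\begin{cor}[$\mathfrak p=\ctm$]
Every countable set $S$ with $\{\omega,\ctm\}\subseteq S\subseteq[\omega,\ctm]^r$ is the spectrum of some $\K(M)$. If $\ctm<\aleph_{\omega_1}$, these sets are precisely the spectra of the $\K(M)$ with $M$ not locally compact.
\end{cor}
\begin{proof}
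For each uncountable $\lambda$ in $S$ let $M_\lambda$ be given by Theorem~\ref{realize} for $P=\lambda$, and let $M=\bigoplus_\lambda M_\lambda$. Each $M_\lambda$ is closed in $M$, so $S\subseteq\spec(\K(M))$. A regular cardinal outside $S$ is uncountable, and is a calibre of every finite product of $\K(M_\lambda)$'s. It is therefore a calibre of $\K(M)$, which is the union of countably many such products. For the second claim note that $|\K(M)|\le\ctm$, and that $\K(M)\tq\omom$ if $M$ is not locally compact.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{BB} S. Baldwin and R. E. Beaudoin, \emph{Countable dense homogeneous spaces under Martin's axiom}, Israel J. Math. 65 (1989), 153--164.

\bibitem{Ban} T. Banakh, \emph{$\sigma$-continuous functions and related cardinal characteristics of the continuum}, Tatra Mt. Math. Publ. 76 (2020), 1--10.

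\bibitem{Cas} B. Cascales, \emph{On $K$-analytic locally convex spaces}, Arch. Math. 49 (1987), 232--244.

\bibitem{Chris} J. P. R. Christensen, \emph{Topology and Borel Structure}, North-Holland, 1974.

\bibitem{EFHST} A. Eshed, M. V. Ferrer, S. Hern\'andez, P. Szewczak and B. Tsaban, \emph{A classification of the cofinal structures of precompacta}, arXiv:1607.07669.

\bibitem{EH} M. Eskew and Y. Hayut, \emph{Global Chang's Conjecture and singular cardinals}, arXiv:1812.11768.

\bibitem{FG} Z. Feng and P. Gartside, \emph{The shape of generating families}, arXiv:2509.05854.

\bibitem{Frem} D. H. Fremlin, \emph{Families of compact sets and Tukey's ordering}, Atti Sem. Mat. Fis. Univ. Modena 39 (1991), 29--50.

\bibitem{Frem2} D. H. Fremlin, \emph{The partially ordered sets of measure theory and Tukey's ordering}, Note Mat. 11 (1991), 177--214.

\bibitem{GG} P. Gartside and T. Gilton, \emph{The cofinality of generating families}, arXiv:2602.02211.

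\bibitem{GM1} P. Gartside and A. Mamatelashvili, \emph{The Tukey order on compact subsets of separable metric spaces}, J. Symb. Log. 81 (2016), 181--200.

\bibitem{GM2} P. Gartside and A. Mamatelashvili, \emph{Tukey order, calibres and the rationals}, arXiv:1606.06493. (Results are numbered as in the arXiv version.)

\bibitem{Jech} T. Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LMS} J.-P. Levinski, M. Magidor and S. Shelah, \emph{Chang's conjecture for $\aleph_\omega$}, Israel J. Math. 69 (1990), 161--172.

\bibitem{Mos} Y. N. Moschovakis, \emph{Descriptive Set Theory}, second edition, American Mathematical Society, 2009.

\end{thebibliography}

\end{document}
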